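# A short derivation of the time-dependent Gross–Pitaevskii equation, including hard cores

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Pickl's theorem that a Bose condensate in a time-dependent external field follows the Gross–Pitaevskii equation. One argument covers all scalings $0<\beta\le1$, hard spheres, and uniformity in time for decaying solutions. The interaction is handled by a single lemma about inserting one particle into the gas. What remains is a mean-field estimate with a bounded potential.

## 1. Introduction

### The theorem

Let $N$ bosons in $\mathbb R^3$ evolve by $i\partial_t\Psi_t=H_t\Psi_t$, where
$$H_t=\sum_{j=1}^N\big(-\Delta_j+A_t(x_j)\big)+\sum_{j\ne k}v_N(x_j-x_k).$$
The last sum runs over ordered pairs. We define $H_t$ by its quadratic form, so $v_N$ may take the value $+\infty$. Put
$$s_N=\min\Big\{\int|\nabla f|^2+v_Nf^2\ :\ 1-f\in\dot H^1(\mathbb R^3;\mathbb R)\Big\}.$$
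Thus $s_N/4\pi$ is the scattering length of the pair potential $2v_N$. The Gross–Pitaevskii equation and its energy are
$$i\partial_t\varphi_t=(-\Delta+A_t+2a|\varphi_t|^2)\varphi_t,\qquad \mathcal E_t=\int|\nabla\varphi_t|^2+A_t|\varphi_t|^2+a|\varphi_t|^4.\tag{1}$$

For a one-particle operator $O$, let $O_j$ act on $x_j$, and let $\operatorname{av}(O)=N^{-1}\sum_jO_j$. Set
$$p=|\varphi_t\rangle\langle\varphi_t|,\qquad q=1-p,\qquad Q_t=\operatorname{av}(q).$$
The operator $Q_t$ is the fraction of particles outside the condensate.

**Theorem.** *Let $I=[0,T]$ or $I=[0,\infty)$. Assume the following.*

1. *$v_N:\mathbb R^3\to[0,\infty]$ is measurable, radial, and zero for $|x|>R_N$. Moreover $R_N\to0$ and $Ns_N\to a<\infty$.*
2. *$A_t=A_0+\int_0^t\dot A_s\,ds$ is real, $A_0\in L^1_{\rm loc}$ is bounded below, and $\int_I\|\dot A_t\|_\infty\,dt<\infty$.*
3. *$\varphi\in C(I;H^2)\cap C^1(I;L^2)$ is a normalized solution of (1). If $I=[0,\infty)$, then also $\int_0^\infty(\|\varphi_t\|_\infty+\|\nabla\varphi_t\|_\infty)\,dt<\infty$.*

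*Let $\Psi_0$ be symmetric and normalized, with $\langle\Psi_0,Q_0\Psi_0\rangle\to0$ and $N^{-1}\langle\Psi_0,H_0\Psi_0\rangle\to\mathcal E_0$. Then*
$$\lim_{N\to\infty}\ \sup_{t\in I}\ \langle\Psi_t,Q_t\Psi_t\rangle=0.$$

This contains the main theorem (Theorem 4.3) of Pickl [1].

- For $\beta=1$, the potentials in [1] have $R_N=O(N^{-1})$ and $Ns_N\to a$. The factor $4\pi$ between $s_N$ and the scattering length is suppressed in [1] and restored in [2].
- For $0<\beta<1$, they have $R_N=O(N^{-\beta})$, $\|v_N\|_\infty=O(N^{3\beta-1})$ and $N\|v_N\|_1\to a$. We check in Section 2 that this implies $Ns_N\to a$.
- The regularity in assumption 3 says that $\varphi$ is a strong solution. The proof in [1] also uses $\Delta\varphi_t\in L^2$, and [2] states this explicitly.

We do not need the rates $N^{-\delta}$ that [1] requires of the potential and the initial data. Nor do we need $\Delta\varphi_t$ or $A_0$ to be bounded.

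### Previous work

For $A=0$, the equation was first derived by Erdős, Schlein and Yau [3] through the BBGKY hierarchy. Their uniqueness argument was simplified in [4].

Pickl [1, 2] introduced the counting method, which allows external fields and gives uniformity in time. His proof corrects the counting functional separately for $\beta\ge1/3$ and for $\beta=1$, and it localizes the kinetic energy in configuration space. Hard spheres are included in the statement in [1], although the estimates there are written for integrable potentials.

Bogoliubov transformations give rates of convergence [5], including the optimal one [6]. The simplest proof we know of is due to Brennecke and Kroschinsky [7], building on Brooks [8]. It obtains the optimal rate by computing commutators of renormalized excitation and energy operators in second quantization. It assumes $v_N=N^2v(N\cdot)$ with $v\in L^1$, no external field during the evolution, and $\varphi_0\in H^4$. Recent related work treats two-component gases in a hard-core limit [9] and three-body interactions [10].

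### What is new

The contribution is the proof. We use the operator
$$(J\Phi)(x_1,\dots,x_N)=\varphi_t(x_1)\prod_{j\ge2}f(x_1-x_j)\ \Phi(x_2,\dots,x_N),$$
where $f$ is the scattering solution cut off at a radius $\ell$ that does not depend on $N$.

Lemma 2 computes the quadratic form of $H_t$ against $J\Phi$. It replaces $v_N$ by a bounded mean-field potential, with four error terms, and it needs only a bound on the energy per particle. This one lemma gives both the time derivative of the condensate fraction and the required lower bound on the energy. We then let $N\to\infty$, followed by $\ell\to0$.

There is no case distinction in $\beta$. We use no hierarchy, Fock space, Dyson lemma or de Finetti theorem. The main tools are the inequalities of Hardy and Sobolev and the Weierstrass approximation theorem. Like the statement in [1], our theorem gives no rate, and we do not recover the rates of [2, 5, 6, 7].

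Several ingredients are borrowed. The Gronwall quantity, $\langle Q^{1/2}\rangle$ plus the energy difference, is Pickl's [1, 2], as is the use of symmetry in (16). Products of scattering solutions go back to Jastrow and Dyson [11]. A small fixed cutoff radius is used in [6, 7], and the quantity $\mathfrak e_1(\Theta)$ in Lemma 6 is an analogue of the renormalized energy of [7, 8].

## 2. Preliminaries

We usually drop the index $t$ and write $v=v_N$, $h=-\Delta+A$, $\rho=|\varphi|^2$ and $\langle X\rangle=\langle\Psi_t,X\Psi_t\rangle$. Inner products are antilinear in the first argument. Adding a constant to $A$ changes only phases, so we assume $A_t\ge0$. Let $\mathcal H$ be the symmetric subspace of $L^2(\mathbb R^{3N})$ and $\Pi$ the orthogonal projection onto it.

In Sections 2 and 3, constants are independent of $N$, $\ell$ and $t\in I$.

### Quadratic forms

Define
$$\mathfrak e_j(\Xi,\Psi)=\int\nabla_j\bar\Xi\cdot\nabla_j\Psi+\Big(A(x_j)+\sum_{k\ne j}v(x_j-x_k)\Big)\bar\Xi\Psi,\qquad\mathfrak h=\sum_{j=1}^N\mathfrak e_j .$$
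We abbreviate $\mathfrak h(\Psi,\Psi)$ to $\mathfrak h(\Psi)$, and likewise for other forms. The form $\mathfrak h$ is closed on the $t$-independent domain $\mathcal D=\{\Psi\in H^1:\mathfrak h(\Psi)<\infty\}$, and it defines $H_t$ on the $L^2$-closure of $\mathcal D$. Let $\mathfrak h'$ and $\mathcal D'$ be the same objects for the particles $2,\dots,N$ alone. The energy norms are
$$\|\Psi\|_E^2=\|\Psi\|^2+N^{-1}\mathfrak h(\Psi),\qquad\|\Phi\|_E^2=\|\Phi\|^2+N^{-1}\mathfrak h'(\Phi).$$
The projection $\Pi$ is a contraction for $\|\cdot\|_E$. For symmetric $\Psi$ and $\Phi$ we have $N^{-1}\mathfrak h(\Psi)=\mathfrak e_1(\Psi)$ and $\|\nabla_j\Phi\|^2\le2\|\Phi\|_E^2$.

The solution $\Psi_t$ is continuous in $\mathcal D$ and satisfies $i\partial_t\langle\Xi,\Psi_t\rangle=\mathfrak h(\Xi,\Psi_t)$ for $\Xi\in\mathcal D$. The usual energy identities hold in integrated form:
$$\tfrac{d}{dt}\mathfrak e_1(\Psi_t)=\langle\dot A(x_1)\rangle,\qquad\tfrac d{dt}\mathcal E_t=\langle\varphi,\dot A\varphi\rangle.\tag{2}$$
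(To obtain these standard facts for $\Psi_t$, approximate $A$ by step functions of $t$. The solutions converge in $L^2$, lower semicontinuity gives the energy inequality, and time reversal gives equality and hence continuity in $\mathcal D$.) In particular, $\|\Psi_t\|_E$, $\mathcal E_t$ and $\|\varphi_t\|_{H^1}$ are bounded uniformly in $t\in I$ and large $N$.

### The scattering solution

Let $f_0$ be the minimizer defining $s_N$, and write $r=|x|$. We recall its standard properties; compare [12, Appendix C].

The minimizer is unique, hence radial, and $0\le f_0\le1$ by truncation. Call $\eta\in H^1(\mathbb R^3)$ *admissible* if $\int v|\eta|^2<\infty$. Then $\int\nabla f_0\cdot\nabla\eta+vf_0\eta=0$ for all admissible $\eta$. Hence $f_0=1-c/r$ for $r>R_N$, and testing with a cutoff of $f_0$ gives $c=s_N/4\pi$.

Comparison with $(f_0-\varepsilon\eta)_+$ for $0\le\eta\in C_c^\infty$ shows that $f_0$ is subharmonic. So $r^2f_0'$ is nondecreasing and at most $c$. It is nonnegative because $f_0$ is bounded. Integrating $f_0'$ from $r$ to $\infty$ gives
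$$0\le rf_0'\le1-f_0\le\min\{1,\ s_N/(4\pi r)\}.\tag{3}$$

For the potentials of [1] with $\beta<1$, the trial function $1$ and (3) give
$$\|v\|_1\ge s_N\ge\int vf_0^2\ge\|v\|_1-s_N\|v\|_\infty R_N^2=\|v\|_1-O(N^{\beta-2}).$$
Thus $Ns_N\to a$, as claimed in the introduction.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Let $0<\ell<1$, and take $N$ so large that $R_N<\ell/2$. Define
$$g=\chi(r/\ell)(1-f_0),\qquad f=1-g,\qquad w=-\Delta\,\frac{1-\chi(r/\ell)}{4\pi r}.$$
The function $\ell^3w(\ell\,\cdot)$ is a fixed radial function in $C_c^\infty$ with integral $1$. The difference $f-f_0=s_N(1-\chi(r/\ell))/(4\pi r)$ vanishes on the support of $v$, so
$$\int\nabla f\cdot\nabla\eta+vf\eta=s_N\int w\eta\qquad\text{for admissible }\eta.\tag{4}$$
By (3) and scaling,
$$\begin{gathered}g+r|\nabla f|\le C\min\{1,(Nr)^{-1}\}\mathbf 1_{r\le\ell},\qquad\int|\nabla f|^2+vf^2\le C/N,\\ \|r\nabla f\|_2\le C\ell^{1/2}/N,\qquad\|w\|_1\le C,\qquad\|w\|_2\le C\ell^{-3/2},\qquad\|rw\|_2\le C\ell^{-1/2}.\end{gathered}\tag{5}$$

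## 3. Inserting a particle

For $j\ge2$ write $f_j=f(x_1-x_j)$, and define $g_j,v_j,w_j$ in the same way. Put
$$F=\prod_{k\ge2}f_k,\qquad F_j=\prod_{k\ne1,j}f_k,\qquad W=s_N\sum_{j\ge2}w_j,\qquad U=W-a\rho(x_1).$$
Note that $F_j$ does not depend on $x_j$. In products, $\varphi$ and $\rho$ are evaluated at $x_1$, and $\Phi$ is a function of $x_2,\dots,x_N$. Define the contractions
$$J\Phi=F\varphi\Phi,\qquad J_0\Phi=\varphi\Phi,$$
so that $J_0J_0^*=p_1$. Finally, let
$$\lambda=\lambda(t)=\|\varphi\|_\infty+\min\{\|\nabla\varphi\|_\infty,\|\nabla\varphi\|_3\}.$$
This is locally bounded by Sobolev's inequality, and it is integrable over $I$.

For a function $G$ of all the variables, $\|G\|_{(m)}$ denotes its $L^m(dx_1)$ norm, maximized over the other variables.

**Lemma 1.** *For $m=2,3$ we have $\|1-F_j\|_{(m)}\le\|1-F\|_{(m)}\le C\ell^{2/m}$. Moreover,*
$$\|(1-F)\Xi\|\le C\ell^{2/3}\|\nabla_1\Xi\|,\qquad\|J-J_0\|\le C\min\{\ell^{2/3},\lambda\ell\},\tag{6}$$
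$$\|J^*\Psi\|_E+\|J_0^*\Psi\|_E\le C\|\Psi\|_E,\qquad\|J\Phi\|_E\le C(1+\lambda)\|\Phi\|_E.\tag{7}$$

*Proof.* We have $0\le1-F_j\le1-F\le\min\{1,\sum_kg_k\}$ and $N\|g\|_1\le C\ell^2$. This gives the first claim, and (6) follows by Hölder's and Sobolev's inequalities in $x_1$.

For (7), the potentials in $\mathfrak h'$ commute with $J$, $J_0$ and their adjoints. So does $\nabla_j$ for $j\ge2$, except for the term in which it falls on $F$. That term is a bounded operator, because $|\nabla f|\le C/r$ and Hardy's inequality give $\|\varphi\nabla_jF\|_{(2)}\le C\|\nabla\varphi\|$. This proves the bounds on the adjoints.

The remaining terms of $\mathfrak h(J\Phi)$ involve particle 1. By (5) their sum is at most
$$C\Big(\mathcal E+\lambda^2N^2\|\nabla f\|_2^2+\lambda^2N\int vf^2\Big)\|\Phi\|^2\le CN(1+\lambda^2)\|\Phi\|^2.\qquad\square$$

**Lemma 2 (insertion).** *Let $\Xi\in\mathcal D$, and let $\Phi\in\mathcal D'$ be symmetric. Then*
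$$\mathfrak e_1(\Xi,J\Phi)=\langle\Xi,F(h\varphi)\Phi\rangle+\langle\Xi,W\varphi\Phi\rangle+\mathrm{Err}_1,\tag{8}$$
$$\sum_{j\ge2}\mathfrak e_j(\Xi,J\Phi)=\mathfrak h'(J^*\Xi,\Phi)+\langle\Xi,W\varphi\Phi\rangle+\mathrm{Err}_2,\tag{9}$$
*where $|\mathrm{Err}_1|+|\mathrm{Err}_2|\le C\lambda\ell^{1/6}\,\mathfrak e_1(\Xi)^{1/2}\|\Phi\|_E$.*

*Proof.* By truncation and (7) we may assume that $\Xi$ and $\Phi$ are bounded. The test functions used in (4) below are then admissible for almost all values of the other variables.

We first record an inequality. If $\kappa$ is a function on $\mathbb R^3$ and $G$ does not depend on $x_j$, then
$$\int|\Xi\,\kappa(x_1-x_j)\,G\,\Phi|\le C\|\nabla_1\Xi\|\,\|r\kappa\|_2\min\big\{\|G\|_\infty\|\Phi\|,\ \|G\|_{(3)}\|\nabla_j\Phi\|\big\}.\tag{10}$$
Indeed, Hardy's inequality in $x_1$ bounds the left side by $2\|\nabla_1\Xi\|\,\|(r\kappa)(x_1-x_j)G\Phi\|$. Integrating over $x_1$ gives the first bound, which holds for any $\Phi\in L^2$. For the second, use
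$$\iint|(r\kappa)(x_1-x_j)G\Phi|^2\,dx_1dx_j\le\|r\kappa\|_2^2\,\|G\|_{(3)}^2\,\|\Phi\|_{L^6(dx_j)}^2$$
and Sobolev's inequality in $x_j$.

*Proof of (9).* The potentials that do not involve particle 1 cancel, and the product rule gives
$$\sum_{j\ge2}\mathfrak e_j(\Xi,J\Phi)-\mathfrak h'(J^*\Xi,\Phi)=\sum_{j\ge2}\int\varphi F_j\Big[\nabla_jf_j\cdot\nabla_j(\bar\Xi\Phi)+v_jf_j\bar\Xi\Phi-2\bar\Xi\,\nabla_jf_j\cdot\nabla_j\Phi\Big].$$
Since $\varphi F_j$ does not depend on $x_j$, we can apply (4) in $x_j$ with $\eta=\bar\Xi\Phi$. This yields
$$\mathrm{Err}_2=-2\sum_{j\ge2}\int\varphi F_j\bar\Xi\,\nabla_jf_j\cdot\nabla_j\Phi\ -\ s_N\sum_{j\ge2}\int\varphi(1-F_j)w_j\bar\Xi\Phi .$$
Apply the first bound of (10) to the first sum, with $\nabla_j\Phi$ in place of $\Phi$. Apply the second bound to the second sum. With (5) and Lemma 1 we obtain
$$|\mathrm{Err}_2|\le C\lambda\big(\ell^{1/2}+\ell^{-1/2}\ell^{2/3}\big)\|\nabla_1\Xi\|\,\|\Phi\|_E .$$

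*Proof of (8).* Integration by parts in $x_1$ gives
$$\mathfrak e_1(\Xi,J\Phi)-\langle\Xi,F(h\varphi)\Phi\rangle=\sum_{j\ge2}\int\Phi F_j\Big[\nabla_1f_j\cdot(\varphi\nabla_1\bar\Xi-\bar\Xi\nabla\varphi)+v_jf_j\bar\Xi\varphi\Big].$$
Equation (4) in $x_1$, with $\eta=\bar\Xi\varphi$, gives
$$\langle\Xi,W\varphi\Phi\rangle=\sum_{j\ge2}\int\Phi\Big[\nabla_1f_j\cdot(\varphi\nabla_1\bar\Xi+\bar\Xi\nabla\varphi)+v_jf_j\bar\Xi\varphi\Big].$$
Subtracting,
$$\mathrm{Err}_1=-\sum_{j\ge2}\int(1+F_j)\bar\Xi\Phi\,\nabla_1f_j\cdot\nabla\varphi\ -\ \sum_{j\ge2}\int(1-F_j)\varphi\Phi\big[\nabla_1f_j\cdot\nabla_1\bar\Xi+v_jf_j\bar\Xi\big].$$
By (10), the first sum is at most $C\lambda\ell^{1/2}\|\nabla_1\Xi\|\|\Phi\|_E$ in modulus. By Cauchy–Schwarz, the second is at most $\lambda\,\mathfrak e_1(\Xi)^{1/2}\big(\int S|\Phi|^2\big)^{1/2}$, where
$$S(x_2,\dots,x_N)=\int\Big(\Big|\sum_{j\ge2}(1-F_j)\nabla_1f_j\Big|^2+\sum_{j\ge2}(1-F_j)^2v_jf_j^2\Big)dx_1 .$$
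Expand the square and use $(1-F_j)^2\le\sum_{k\ne1,j}g_k$ in the diagonal terms:
$$S\le\sum_{\substack{j,k\ge2\\ j\ne k}}\int\Big(|\nabla_1f_j||\nabla_1f_k|+\big(|\nabla_1f_j|^2+v_jf_j^2\big)g_k\Big)dx_1 .$$
Each integral is at most $CN^{-2}|x_j-x_k|^{-1}$. For the first term this follows from (5) and $\int|x|^{-2}|x-z|^{-2}dx=C/|z|$. For the second it follows from (5) and Newton's theorem, which gives $\int e(x)|x-z|^{-1}dx\le\|e\|_1/|z|$ for radial $e\ge0$.

Each integral also vanishes unless $|x_j-x_k|\le2\ell$. Therefore
$$S\le C\ell N^{-2}\sum_{j\ne k}|x_j-x_k|^{-2},$$
and Hardy's inequality gives $\int S|\Phi|^2\le C\ell\|\Phi\|_E^2$. $\square$

### The dressed condensate fraction

On $\mathcal H$ define
$$M=\Pi JJ^*,\qquad M_0=\Pi p_1=1-Q,\qquad B=\Pi q_1Up_1,\qquad L=2i(B-B^*).$$
Then $0\le M\le1$, and (5) and (6) give
$$\|M-M_0\|\le C\min\{\ell^{2/3},\lambda\ell\},\qquad\|L\|\le C\lambda\ell^{-3/2}.\tag{11}$$
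Here we used $\|\rho\varphi\|\le\|\varphi\|_\infty\|\varphi\|_4^2\le C\lambda$. The same bound and (10) give, by duality,
$$\|p_1U\Xi\|\le C\lambda\ell^{-1/2}\|\Xi\|_E\qquad(\Xi\in\mathcal D\cap\mathcal H).\tag{12}$$

By (7), $M$ is bounded on $\mathcal D\cap\mathcal H$ in the energy norm, with bound $C(1+\lambda)$. It is also $C^1$ in $t$ as an operator on $\mathcal H$. Set
$$\mathfrak d(\Xi,\Psi)=\langle\Xi,\dot M\Psi\rangle+i\mathfrak h(\Xi,M\Psi)-i\mathfrak h(M\Xi,\Psi).$$
The weak Schrödinger equation and a telescoping sum show that, for every integer $m\ge1$,
$$\frac d{dt}\langle M^m\rangle=\sum_{\mu+\nu=m-1}\mathfrak d(M^\mu\Psi_t,M^\nu\Psi_t).\tag{13}$$

**Corollary 3.** *For $\Xi,\Psi\in\mathcal D\cap\mathcal H$,*
$$|\mathfrak d(\Xi,\Psi)-\langle\Xi,L\Psi\rangle|\le C\lambda\ell^{1/6}\|\Xi\|_E\|\Psi\|_E.$$

*Proof.* Write $\approx$ for equality up to an error of this size. We have $\mathfrak d(\Xi,\Psi)=\Gamma(\Xi,\Psi)+\overline{\Gamma(\Psi,\Xi)}$, where
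$$\Gamma(\Xi,\Psi)=\langle\Xi,\dot JJ^*\Psi\rangle+i\mathfrak h(\Xi,JJ^*\Psi)-i\mathfrak h'(J^*\Xi,J^*\Psi),$$
because the two $\mathfrak h'$ terms cancel. By (1), $\dot J\Phi=-iF(h\varphi+2a\rho\varphi)\Phi$. Adding (8) and (9), and using (7) for $\Phi=J^*\Psi$, we get
$$\Gamma(\Xi,\Psi)\approx2i\langle\Xi,(W-aF\rho)\varphi J^*\Psi\rangle\approx2i\langle\Xi,U\varphi J^*\Psi\rangle\approx2i\langle\Xi,Up_1\Psi\rangle.$$
The second step uses (6). The third uses (12) and $\|J-J_0\|\le C\ell^{2/3}$. The claim follows from $Up_1-p_1U=q_1Up_1-p_1Uq_1$. $\square$

## 4. Mean-field estimates

Fix a compact interval $[0,T]\subset I$. Constants may now depend on $T$. We write $o(1)$ for any quantity with
$$\lim_{\ell\to0}\ \limsup_{N\to\infty}\ \sup_{t\le T}|o(1)|=0.$$

For $0<\theta<1$, let $\tau$ be the Fourier multiplier with symbol
$$\tau(\xi)=\min\{\theta|\xi|^2+\theta^{-3},\ \ell^{-3/2}\}.$$
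We fix $\theta$ in Lemma 6. Until then $C$ is independent of $\theta$, while $C_\theta$ and $o(1)$ may depend on it. Define
$$n=Q^{1/2},\qquad K=\operatorname{av}(q\tau q),\qquad Z=n+K+\ell.$$
The operators $n$ and $K$ are nonnegative and commute. Hence, for $\Xi\in\mathcal H$, each of $\|q_1\Xi\|=\|n\Xi\|$, $\|K\Xi\|$ and $\ell\|\Xi\|$ is at most $\|Z\Xi\|$.

**Lemma 4.** *For $N\ge N_0(\ell)$ and $\Xi\in\mathcal H$,*
$$\|Up_1\Xi\|\le C\|Z\Xi\|.\tag{14}$$
*If also $\Xi\in\mathcal D$, then*
$$\|Up_1\Xi\|+\|L\Xi\|\le C_\theta\ell^{-3/4}\|\Xi\|_E.\tag{15}$$

*Proof.* For operators $X(z)$ indexed by $z\in\mathbb R^3$, put $\|X\|_*^2=\int\|X(z)\Xi\|^2dz$. Let $w^z$ be multiplication by $w(z-\cdot)$, and let
$$u(z)=s_N\sum_{j\ge2}w(z-x_j)-a\rho(z).$$
Since $(Up_1\Xi)(z,\cdot)=\varphi(z)J_0^*u(z)\Xi$, we have $\|Up_1\Xi\|\le C\|u\|_*$.

Replacing $u$ by $a(\operatorname{av}(w^z)-\rho(z))$ costs at most $(|Ns_N-a|+s_N)\|w\|_2\|\Xi\|$, which is at most $\ell\|\Xi\|$ for large $N$. Inserting $1=p+q$ on both sides of $w^z$ gives
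$$\operatorname{av}(w^z)-\rho(z)=(w*\rho-\rho)(z)-(w*\rho)(z)Q+\operatorname{av}(pw^zq)+\operatorname{av}(qw^zp)+\operatorname{av}(qw^zq).$$
We bound the five terms in $\|\cdot\|_*$.

The first is at most $C\ell\|\nabla\rho\|_2\|\Xi\|$, and the second is at most $C\|Q\Xi\|\le C\|n\Xi\|$. For the third, note that $\int\|pw^z\psi\|^2dz=\|w*(\bar\varphi\psi)\|^2\le C\|\psi\|^2$ for $\psi\in L^2(\mathbb R^3)$. Hence
$$\|\operatorname{av}(pw^zq)\|_*\le\|(pw^zq)_1\|_*\le C\|q_1\Xi\|.$$

For the last two terms we use the identity
$$\|\operatorname{av}(O)\Xi\|^2=\tfrac{N-1}N\langle O_1\Xi,O_2\Xi\rangle+\tfrac1N\|O_1\Xi\|^2.\tag{16}$$
In both cases the last summand has $z$-integral at most $N^{-1}\|w\|_2^2\|\Xi\|^2$, which is at most $\ell^2\|\Xi\|^2$ for large $N$.

For $O=qw^zp$ we have $\langle O_1\Xi,O_2\Xi\rangle=\langle O_2^*\Xi,O_1^*\Xi\rangle\le\|O_1^*\Xi\|^2$, whose integral was just estimated.

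For $O=qw^zq$ we have
$$\int\langle O_1\Xi,O_2\Xi\rangle\,dz=\langle q_1q_2\Xi,(w*w)(x_1-x_2)\,q_1q_2\Xi\rangle.$$
This is at most $C\langle\Xi,(q\tau q)_1(q\tau q)_2\Xi\rangle\le C\|K\Xi\|^2$, provided that
$$(w*w)(x_1-x_2)\le C\tau_1\tau_2.$$
In Fourier variables, the operator on the left shifts $(\xi_1,\xi_2)$ to $(\xi_1+\zeta,\xi_2-\zeta)$ with weight proportional to $\hat w(\zeta)^2$. The inequality therefore follows from the Schur test and the bound
$$\int\frac{\hat w(\zeta)^2\,d\zeta}{\tau(\xi_1+\zeta)\tau(\xi_2-\zeta)}\le\sup_\xi\int\frac{\hat w(\zeta)^2\,d\zeta}{\tau(\xi+\zeta)^2}\le\|\hat w\|_\infty^2\int\frac{d\xi}{(\theta|\xi|^2+\theta^{-3})^2}+\ell^3\|\hat w\|_2^2\le C.$$
The last integral is independent of $\theta$ by scaling. This proves (14).

Finally, $\|Z\|\le3\ell^{-3/2}$ and $\langle\Xi,Z\Xi\rangle\le C_\theta\|\Xi\|_E^2$, so $\|Z\Xi\|\le C_\theta\ell^{-3/4}\|\Xi\|_E$. Together with (12) and (14), this gives (15). $\square$

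Call a family of operators $X$ on $\mathcal H$ *macroscopic* if, for fixed $\ell$ and $\theta$, the numbers $\|X\|$, $N\|[X,Q]\|$ and $N\|[X,K]\|$ are bounded uniformly in $N$ and $t\le T$. Sums, products and adjoints of such operators are macroscopic.

If $Y$ is uniformly bounded and acts only on $x_1,x_2$, then $\Pi Y$ is macroscopic, because $Y$ commutes with all but two summands of $Q$ and of $K$. This applies to $Q$, $B$ and $\Pi Up_1$. In the last two, symmetry lets us replace $W$ by $(N-1)s_Nw(x_1-x_2)$.

**Lemma 5.** *If $X$ is macroscopic and $\|X\Xi\|\le c\|Z\Xi\|$ for all $\Xi\in\mathcal H$ and large $N$, then*
$$|\langle X\rangle|\le c\langle Z\rangle+o(1).\tag{17}$$
*In particular, uniformly over bounded one-particle operators $O$,*
$$|\langle O_1\rangle-\langle\varphi,O\varphi\rangle|\le\|O\|\big(3\langle Z\rangle+o(1)\big).\tag{18}$$

*Proof.* Fix $\ell$ and let $N\to\infty$. If $Y\ge0$ is uniformly bounded and $\|[X,Y]\|\to0$, then $\|[X,Y^{1/2}]\|\to0$, by polynomial approximation of the square root. Apply this first to $Y=Q$ and then to $Y=Z$. Since $Z\ge\ell$, it follows that
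$$\langle X\rangle=\langle Z^{1/2}\Psi_t,XZ^{-1/2}\Psi_t\rangle+o(1).$$
Cauchy–Schwarz now gives (17).

For (18), write $O-\langle\varphi,O\varphi\rangle=(O-\langle\varphi,O\varphi\rangle)q+(pO^*q)^*$. Apply (17) to the averages of the two operators ending in $q$, using $\|q_1\Xi\|\le\|Z\Xi\|$. $\square$

We now control $\langle Z\rangle$ by the energy. Let
$$d(t)=\mathfrak e_1(\Psi_t)-\mathcal E_t,\qquad y(t)=\langle n\rangle+|d(t)|.$$
The function $y$ does not depend on $\ell$ or $\theta$. Since $\langle n\rangle\le\langle Q\rangle^{1/2}$, the hypotheses give $y(0)\to0$.

**Lemma 6.** *For a suitable fixed $\theta$, we have $\langle Z\rangle\le Cy+o(1)$.*

*Proof.* Write $\Psi=\Psi_t$ and let $\Theta=\Psi-JJ_0^*\Psi$. By Lemma 1, $\Theta\in\mathcal D$ and $\|\Theta-q_1\Psi\|\le C\ell$. Apply (8) with $\Xi=\Psi+\Theta$ and $\Phi=J_0^*\Psi$, and remove the factor $F$ using (6):
$$\begin{aligned}\mathfrak e_1(\Psi)-\mathfrak e_1(\Theta)&=\operatorname{Re}\mathfrak e_1(\Psi+\Theta,JJ_0^*\Psi)\\&=\operatorname{Re}\big\langle\Psi+\Theta,\big((h+a\rho)_1+U\big)p_1\Psi\big\rangle+O(\ell^{1/6})\big(1+\mathfrak e_1(\Theta)\big).\end{aligned}$$
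The operator $(h+a\rho)p$ is uniformly bounded, since $(h+a\rho)\varphi=i\dot\varphi-a\rho\varphi$. By (15), replacing $\Theta$ by $q_1\Psi$ in the inner product therefore costs at most $C_\theta\ell^{1/4}$. The inner product becomes
$$\big\langle\big((1+q)(h+a\rho)p\big)_1\big\rangle+\big\langle\Pi(1+q_1)Up_1\big\rangle.$$
By (18), the first term differs from $\langle\varphi,(h+a\rho)\varphi\rangle=\mathcal E$ by at most $C\langle Z\rangle+o(1)$. By (14) and (17), the second term has modulus at most $C\langle Z\rangle+o(1)$. For small $\ell$ we conclude that
$$\mathfrak e_1(\Theta)\le2|d|+C_1\langle Z\rangle+o(1),$$
with $C_1\ge1$ independent of $\theta$.

On the other hand, the definition of $\tau$ gives
$$\langle K\rangle=\|\tau_1^{1/2}q_1\Psi\|^2\le2\theta\,\mathfrak e_1(\Theta)+2\theta^{-3}\|\Theta\|^2+2\ell^{-3/2}\|\Theta-q_1\Psi\|^2.$$
The last term is $O(\ell^{1/2})$, and $\|\Theta\|^2=\langle Q\rangle+o(1)\le\langle n\rangle+o(1)$. Hence
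$$\langle Z\rangle\le C_\theta\,y+2\theta C_1\langle Z\rangle+o(1).$$
Choose $\theta=1/(4C_1)$. $\square$

## 5. Proof of the theorem

**Bounded time intervals.** Fix $\varepsilon>0$. Approximating $\sqrt{x+\varepsilon^2/4}$ in $C^1[0,1]$, we find a real polynomial $P$ with
$$|P(x)-\sqrt x|\le\varepsilon,\qquad\sqrt x\,|P'(x)|\le1\qquad(0\le x\le1).$$
Below, $o(1)$ and $O(\cdot)$ may depend on $P$, but $C$ does not. By (11),
$$|\langle P(1-M)\rangle-\langle n\rangle|\le\varepsilon+o(1).\tag{19}$$

For fixed $\nu$, the vector $M^\nu\Psi_t$ is bounded in the energy norm, uniformly in $N$ and $\ell$. So each term of (13) satisfies
$$\begin{aligned}\mathfrak d(M^\mu\Psi_t,M^\nu\Psi_t)&=\langle M^\mu\Psi_t,LM^\nu\Psi_t\rangle+o(1)\\&=\langle L\Psi_t,M_0^\mu M^\nu\Psi_t\rangle+o(1)\\&=\langle LM_0^{\mu+\nu}\rangle+o(1).\end{aligned}$$
The first line is Corollary 3. In the second we replaced $M^\mu$ by $M_0^\mu$ and commuted it with the macroscopic operator $L$. In the third we replaced $M^\nu$ by $M_0^\nu$. Each replacement costs $O(\ell\cdot\ell^{-3/4})$, by (11) and (15).

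Summing over the monomials of $P(1-M)$ gives
$$\frac d{dt}\langle P(1-M)\rangle=-\langle LP'(Q)\rangle+o(1)=4\operatorname{Im}\langle P'(Q)B\rangle+o(1).$$
The operator $P'(Q)B$ is macroscopic. For $\Xi,\Xi'\in\mathcal H$, (14) and the choice of $P$ give
$$|\langle\Xi',P'(Q)B\Xi\rangle|\le\|q_1P'(Q)\Xi'\|\,\|Up_1\Xi\|\le C\|nP'(Q)\Xi'\|\,\|Z\Xi\|\le C\|\Xi'\|\,\|Z\Xi\|.$$
Lemmas 5 and 6 therefore yield
$$\Big|\frac d{dt}\langle P(1-M)\rangle\Big|\le Cy+o(1).$$
By (2), (18) and Lemma 6, we also have $|\dot d|\le\|\dot A\|_\infty(Cy+o(1))$.

Integrate these two bounds and use (19). For $t\le T$,
$$y(t)\le y(0)+2\varepsilon+o(1)+C\int_0^t(1+\|\dot A_s\|_\infty)\,y(s)\,ds.$$
Apply Gronwall's inequality, and let $N\to\infty$, then $\ell\to0$, then $\varepsilon\to0$. This gives $\sup_{t\le T}y(t)\to0$. Since $\langle Q\rangle\le\langle n\rangle\le y$, the theorem holds on $[0,T]$.

**The half-line.** The constants of Section 3 are uniform in $t\in I$. By (13) with $m=1$, Corollary 3 and (11),
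$$\Big|\frac d{dt}\langle M\rangle\Big|\le C\ell^{-3/2}\lambda(t),\qquad\|1-M-Q\|\le C\ell^{2/3}.$$
Combining this with the result on $[0,T]$ gives
$$\limsup_{N\to\infty}\ \sup_{t\ge0}\ \langle\Psi_t,Q_t\Psi_t\rangle\le C\ell^{2/3}+C\ell^{-3/2}\int_T^\infty\lambda(t)\,dt,$$
with $C$ independent of $T$ and $\ell$. Since $\lambda$ is integrable, letting $T\to\infty$ and then $\ell\to0$ completes the proof. $\blacksquare$
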